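# The polynomially integrable rational potentials on an ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jovanović constructed Lax pairs, and proved complete integrability, for the Jacobi–Rosochatius problem on an ellipsoid and for a hierarchy of polynomial perturbations. We turn this sufficient condition into a classification. On an ellipsoid of dimension $n\ge2$ with distinct semi-axes, a rational potential has $n$ independent integrals polynomial in the momenta, of arbitrary degrees and even only locally, if and only if it separates in elliptic coordinates. In particular, the known hierarchy is complete. The classification extends to invariant potentials on symmetric ellipsoids, and every system in it has an explicit $2\times2$ Lax pair.

## 1. Results

Let $E=\{x\in\mathbb R^{n+1}:\langle A^{-1}x,x\rangle=1\}$, where $A=\operatorname{diag}(a_0,\dots,a_n)$ and $a_i>0$. Let $H=T+V$, where $T$ is the kinetic energy of the induced metric. A *polynomial integral* over an open set $\Omega\subset E$ is a first integral on $T^*\Omega$ that is polynomial in the momenta, with $C^\infty$ coefficients.

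Let $\alpha_0,\dots,\alpha_r$ be the distinct values among the $a_i$. Put $P(z)=\prod_s(z-\alpha_s)$ and $Q=\langle A^{-2}x,x\rangle$. The elliptic coordinates $\lambda_j$ are defined by
$$\Gamma(z):=1+\sum_i\frac{x_i^2}{z-a_i}=\frac{zU(z)}{P(z)},\qquad U(z)=\prod_{j=1}^r(z-\lambda_j).$$
For a rational function $f(z)$, let $W_f(z)$ be the polynomial of degree $<r$ with $W_f(\lambda_j)=f(\lambda_j)$. Its coefficients are rational in $x$. The coefficient of $z^{r-1}$ is the Stäckel potential
$$V_f=\sum_j\frac{f(\lambda_j)}{U'(\lambda_j)}.$$
For example, $f=1/(c-z)$ gives $V_f=1/U(c)$. When the $a_i$ are distinct and $c=a_i$, this is a multiple of the Rosochatius potential $x_i^{-2}$. Define polynomials $V^{(k)}$ by $1/\Gamma(z)=1-\sum_{k\ge1}V^{(k)}z^{-k}$. Thus $V^{(1)}=|x|^2$ and $V^{(2)}=\langle Ax,x\rangle-|x|^4$.

### Previous results

*Sufficient conditions.* The integrability of separable potentials goes back to Jacobi and Stäckel. Jovanović [J] gave Lax pairs and proved complete integrability, also on symmetric ellipsoids, for
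$$V=\sum_k\sigma_kV^{(k)}+\sum_i c_ix_i^{-2}.\tag{1}$$
See [EEKT] for the flat case and [JJ] for pseudo-Euclidean quadrics.

*Classifications under an ansatz.* Kozlov [K] and Dragović [D1, D2] studied potentials on the two-dimensional ellipsoid whose extra integral is the Joachimsthal integral plus a function of position. Dragović described the Laurent polynomial ones. Diţă [Di] found the separable harmonic potentials in dimension $n$. These results do not address integrals of higher degree.

*Necessary conditions without an ansatz.* The strongest result I know is that of Bardin, Maciejewski and Przybylska [BMP]. For $n=2$ and $V=\sum b_ix_i^2$, they show that only the classical cases are meromorphically integrable. On a flat torus, polynomial integrability was classified for trigonometric polynomial potentials by Kozlov and Treshchev [KT1].

### New results

**Theorem 1.** *Let $n\ge2$, let the $a_i$ be distinct, and let $V$ be a real rational function on $E$. The following are equivalent.*

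1. *Over some nonempty open set, $H$ has $n$ functionally independent polynomial integrals. They need not commute.*
2. *$V=V_f$ for some $f\in\mathbb R(z)$.*
3. *$H$ has $n$ independent commuting integrals, quadratic in the momenta, with rational coefficients.*

There is no genericity assumption on the distinct semi-axes, and no restriction on the degrees of the integrals or on the poles of $V$.

**Corollary 2.** *Let $n\ge2$ and let the $a_i$ be distinct. A polynomial potential plus $\sum c_ix_i^{-2}$ has $n$ independent polynomial integrals if and only if, on $E$ and up to a constant, it has the form* (1).

Every $V_f$ is even in each $x_i$. So, for instance, a heavy particle on a triaxial ellipsoid has no additional polynomial integral, whatever the direction of gravity.

Now let $\alpha_s$ have multiplicity $k_s$, and put $\mathcal G=\prod SO(k_s)$. Call a finite family of integrals *complete* if the common kernel of their differentials is isotropic on some nonempty open set. This covers both Liouville and noncommutative integrability.

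**Theorem 3.** *Let $r\ge2$, and let $V$ be a real rational $\mathcal G$-invariant potential. Then $H$ has a complete family of polynomial integrals over some nonempty connected $\mathcal G$-invariant open set if and only if $V=V_f$ with $f\in\mathbb R(z)$.*

*In that case $H$ is Liouville integrable by quadratic integrals, and the motion satisfies $\dot L=[L,M]$ with*
$$L=\begin{pmatrix}q(x,\dot x)&q(\dot x,\dot x)+\Lambda\\-\Gamma&-q(x,\dot x)\end{pmatrix},\qquad M=\begin{pmatrix}0&\beta\\1&0\end{pmatrix},$$
$$q(u,v)=\sum_i\frac{u_iv_i}{z-a_i},\qquad \Lambda=2\,\frac{W_f-f}{U},\qquad \beta=-\frac{\langle A^{-1}\dot x,\dot x\rangle}{zQ}-\frac{q(x,\nabla V)+\Lambda}{\Gamma}.$$
*Here $\nabla V$ is the gradient along $E$.*

For $r\le1$ every invariant potential is integrable, because the reduced system has at most one degree of freedom.

The new content is the necessity in these three statements. Sufficiency is Stäckel's theorem, and the Lax pair is a direct extension of the one in [J]. We treat only integrals polynomial in the momenta; for its particular family, [BMP] allows meromorphic ones.

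### Method

As in Poincaré's method, the highest-degree terms of the integrals give equations
$$\Delta(K)\,\{V,K_i\}=\{G_i,T\},$$
where the $K_i$ are the quadratic integrals of the geodesic flow and $\Delta$ is an unknown polynomial. The problem is to cancel $\Delta$. In §3 we prove a division theorem using the hyperelliptic Jacobians of the geodesic flow (see [M]), including degenerate levels. Its hypotheses are verified in §§4–6. This uses complex trajectories reflected by the poles of $V$, a complex version of the passage from steep potentials to billiards [KT2]. Standard facts about Jacobians are taken from [GH].

## 2. Notation

Until §7 the $a_i$ are distinct, so $r=n\ge2$. Let $E_{\mathbb C}$ be the complex affine quadric. It is simply connected, and its holomorphic metric degenerates exactly where $Q=-U(0)/P(0)$ vanishes. We have $x_i^2=a_iU(a_i)/P'(a_i)$.

For $c\notin\{a_i\}$ the hypersurface $\{U(c)=0\}\subset E_{\mathbb C}$ is irreducible. Indeed, its projective closure is a smooth complete intersection of two quadrics, of dimension $n-1\ge1$. This applies in particular to $\{Q=0\}$.

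Put $\Pi_j=U'(\lambda_j)$. The metric is $\sum g_j\,d\lambda_j^2$ with $g_j=-\lambda_j\Pi_j/(4P(\lambda_j))$. Let $\mu_j$ be the conjugate momenta and put $y_j=-4P(\lambda_j)\mu_j$. Define $R(z)=K_1z^{n-1}+\dots+K_n$ by
$$y_j^2=-4\lambda_jP(\lambda_j)R(\lambda_j).\tag{2}$$
The $K_i$ are the classical commuting quadratic integrals, and $K_1=2T$. We identify $R$ with $K=(K_1,\dots,K_n)$.

Let $Y_i$ be the Hamiltonian vector field of $K_i/2$. Put $X=Y_1$ and $Y(z)=\sum Y_iz^{n-i}$. Let $\delta_j=y_j\,\partial/\partial\lambda_j$, taken at fixed $R$. Then
$$X=\sum_j\frac{\delta_j}{\lambda_j\Pi_j},\qquad Y(z)=\sum_j\frac{U(z)}{z-\lambda_j}\,\frac{\delta_j}{\lambda_j\Pi_j}.\tag{3}$$

The value of $R+2W_f$ at $\lambda_j$ depends only on $(\lambda_j,\mu_j)$. By Stäckel's theorem its coefficients commute, and the first is $2(T+V_f)$. This proves (2)⇒(3) in Theorem 1, and (3)⇒(1) is trivial. It remains to prove (1)⇒(2).

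**Flow boxes.** The geodesic flow crosses every irreducible hypersurface $D$ of the projective quadric, in the following sense.

- If $D\subset E_{\mathbb C}$ and $D\ne\{Q=0\}$, then $X$ is holomorphic and transversal to the preimage of $D$ at a generic point of that preimage.
- If $D=\{Q=0\}$, put $\lambda_1=s^2$ and use the coordinates $(s,\lambda_2,\dots,\lambda_n,R)$. At generic points of $s=0$, the field $s^2X$ is holomorphic and transversal to $s=0$.
- At infinity the same holds with $\lambda_1=s^{-2}$ and the field $s^{-2}X$.

Straightening the field gives a *flow box* with coordinates $(t,\zeta)$. In it the divisor is $t=0$, and $X$ is a meromorphic multiple of $\partial_t$. A possibly multivalued holomorphic first integral on $t\neq0$ depends only on $\zeta$, so it extends holomorphically across $t=0$. A circle around $t=0$ projects to a meridian of $D$, traversed twice if $D=\{Q=0\}$.

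## 3. A division theorem

Let $\mathcal P$ be the ring of functions on $T^*E_{\mathbb C}$ that are polynomial in the momenta with rational coefficients. By (2), each $G\in\mathcal P$ has a unique expansion
$$G=\sum_{I\subset\{1,\dots,n\}}y_I\,G_I,\qquad y_I=\prod_{j\in I}y_j.\tag{4}$$
Each $G_I$ is a polynomial in $K$ whose coefficients are rational on the variety $\tilde E$ of pairs $(x,\lambda)$. This variety is irreducible: it is an image of the $n$-th power of the curve with function field $\mathbb C(z,\sqrt{a_0-z},\dots,\sqrt{a_n-z})$.

Call an irreducible hypersurface *special* if it is locally given by $\lambda_j=\text{const}$ or by $\lambda_i=\lambda_j$. Otherwise call it *ordinary*. Call $G\in\mathcal P$ *admissible* if:

- **(A1)** the coefficients of the $G_I$ have no pole along any $\lambda_j=0$;
- **(A2)** when $n=2$, every ordinary polar curve of $G$ is isotropic, that is, has null tangent vectors.

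Admissible functions form a ring, invariant under the sign changes $x_i\mapsto\pm x_i$.

**Proposition 4.** *Let $\pi\in\mathbb C[K]$ be irreducible and homogeneous. If $G$ is admissible and $XG\in\pi\mathcal P$, then $G=\Psi(K)+\pi G'$, where $\Psi$ is a polynomial and $G'$ is admissible.*

Some hypothesis is needed. On $R(0)=0$ the geodesics are straight lines, so the Cartesian velocities are first integrals there.

### Step 1. Reduction

Call $G$ *even* if it is invariant under all sign changes. We shall prove the following.

**Claim.** *Any finitely many even admissible functions with $XG\in\pi\mathcal P$ are constant on the level $K=R$, for a Zariski dense set of $R\in\{\pi=0\}$.*

Assume the claim, and apply it to the elementary symmetric functions of the images of $G$ under sign changes. Then $G$ takes finitely many values on each of these levels. So does each $y_IG_I$, by averaging over the signs of the $y_j$. Hence $G_\emptyset$ and $(y_IG_I)^2$ are constant on $\tilde E$ for such $R$.

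If $j\in I$, then $(y_IG_I)^2$ vanishes on $\lambda_j=0$ by (A1). Hence $G_I=0$ for such $R$ and all $I\ne\emptyset$. By density, $\pi$ divides $G_I$ for $I\ne\emptyset$. It also divides $G_\emptyset-\Psi$, where $\Psi$ is $G_\emptyset$ evaluated at a fixed generic point of $\tilde E$. Division by $\pi$ creates no new poles in the coefficients of (4). So the claim implies the proposition.

### Step 2. Possible poles

Let $G$ be even, and let $C$ be the smooth projective model of
$$y^2=-4zP(z)R(z),$$
with hyperelliptic involution $\iota$. The restriction $\sigma$ of $G$ to the level is a symmetric rational function of the points $\xi_j=(\lambda_j,y_j)\in C$, and $X\sigma=0$. Its poles on $C^n$ lie among:

- the *vertical* divisors $\xi_j=\text{const}$;
- the diagonals $\xi_i=\xi_j$;
- the antidiagonals $\xi_i=\iota\xi_j$;
- the *ordinary* divisors, which lie over ordinary polar hypersurfaces of $G$.

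Call a divisor *transversal* if a rational multiple of $X$ is holomorphic and transversal to it at a generic point. A first integral has no pole on such a divisor. By (3) the diagonals are transversal.

*Assertion. For generic $R\in\{\pi=0\}$ the ordinary divisors are transversal, except possibly when $n=2$ and $\pi=K_1$, or when $n=3$ and $\pi=\operatorname{disc}R$.*

Here and below, $\pi$ is taken up to a constant factor. For $n=2$ the assertion follows from (A2), since the velocity is not null when $K_1\neq0$.

Let $n\ge3$, and let $s=0$ be a local equation of an ordinary hypersurface $D$. At a generic $x\in D$,
$$Xs=\sum_j\nu_j\sqrt{R(\lambda_j)},\qquad \nu_j=\frac{\partial s}{\partial\lambda_j}\,\frac{\sqrt{-4\lambda_jP(\lambda_j)}}{\lambda_j\Pi_j}.$$
Let $\mathcal H_x$ be the irreducible hypersurface of those $R$ for which this sum vanishes for some choice of signs. Every divisor over $D$ has a point over $x$. So it suffices to find one $x$ with $\mathcal H_x\ne\{\pi=0\}$. Suppose instead that $\mathcal H_x=\{\pi=0\}$ for all generic $x\in D$.

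At least two coefficients $\nu_i,\nu_j$ are nonzero, because $D$ is ordinary. Suppose some $\nu_k$ vanishes on $D$. Then we can vary $\lambda_k$ alone within $D$. This changes $\nu_i^2/\nu_j^2$, through the factor $\Pi_j^2/\Pi_i^2$, and therefore changes $\mathcal H_x$. Hence all $\nu_j$ are nonzero.

Let $e_z$ be the functional $R\mapsto R(z)$. The projective dual of $\mathcal H_x$ is
$$\Big\{\sum_j t_je_{\lambda_j}:\ \sum_j\nu_j^2\prod_{k\ne j}t_k=0\Big\}.$$
It does not depend on $x$, while some $\lambda_j$ varies on $D$.

If $n\ge4$, the points $e_{\lambda_j}$ are singular points of this dual hypersurface. Hence all $e_z$ are singular points. But a generic $e_z$ has all $t_j\ne0$, and the hypersurface is smooth at such points. This is a contradiction.

If $n=3$, the dual is a conic containing infinitely many $e_z$. So it is the conic $\{e_z\}$, and $\pi=\operatorname{disc}R$. The assertion is proved.

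### Step 3. Smooth levels

Suppose $\pi$ is none of $R(0)$, $R(a_i)$, $K_1$, $\operatorname{disc}R$. For generic $R\in\{\pi=0\}$ the curve $C$ has genus $n$. The vertical divisors are transversal, by (3) and §2. So $\sigma$ can have poles only on the antidiagonals.

The Abel map $\operatorname{Sym}^nC\to\operatorname{Jac}C$ is birational and contracts the antidiagonal to codimension two. Thus $\sigma$ is a rational function on $\operatorname{Jac}C$ without polar divisor. It is constant.

### Step 4. Nodal levels: descent to the Jacobian

In the remaining cases the generic curve has one node. It lies over $c=0$, $c=a_i$, $c=\infty$, or the double root $c$ of $R$, respectively. The curve $C$ has genus $n-1$ and has two points $c_\pm$ over $c$. We take $R$ real with all roots real; such $R$ are Zariski dense in $\{\pi=0\}$.

Let $\mathfrak a:\operatorname{Sym}^nC\to\operatorname{Jac}C$ be the Abel map. We show that
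$$\sigma=\chi\circ\mathfrak a\tag{5}$$
for a rational function $\chi$ on $\operatorname{Jac}C$.

The forms $\omega=u(z)\,dz/y$ with $\deg u\le n-1$ are exactly the forms with at most simple poles at $c_\pm$ and no other poles. The holomorphic ones are those with $u(c)=0$; for $c=\infty$ this means $\deg u\le n-2$. Put $\hat\omega=\sum_j\omega(\xi_j)$ and $\tilde X=(-1)^{n-1}\lambda_1\cdots\lambda_nX$. Lagrange interpolation gives
$$\hat\omega(\tilde X)=u(0).\tag{6}$$
So $\tilde X$ projects to a constant vector field $v$ on $\operatorname{Jac}C$, and $v=0$ exactly when $c=0$.

If $c=0$, then $\tilde X$ is tangent to the generic fibre of $\mathfrak a$, which is a projective line. This gives (5).

Let $c\neq0$. Let $\omega_0=u_0\,dz/y$ be the unique form with residues $\pm1$ at $c_\pm$ and purely imaginary periods. We show that
$$u_0(0)\ne0,\tag{7}$$
by the classical count of zeros in gaps.

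The $2n$ branch points cut $\mathbb{RP}^1$ into $2n$ arcs. Multiply $y$ by $i$ if necessary, so that it is real on the arc containing $c$. By uniqueness of $\omega_0$, the polynomial $u_0$ is then real. There are $n-1$ other arcs on which $y$ is real. The integral of $\omega_0$ over each of them is real and is half a period, so it is zero. Hence $u_0$ has a zero inside each of these arcs. These are all its zeros. Since $0$ is a branch point, (7) follows.

The function $h=\operatorname{Re}\int\hat\omega_0$ is single-valued. The field $\tilde X$ is holomorphic and tangent to the divisor $B=\{\xi_1=c_+\}$ at its generic points. Modulo permutations, $B$ is birational to $\operatorname{Jac}C$.

Suppose a nonzero symmetric rational first integral $\sigma'$ has order $m\neq0$ along $B$. Then $|\sigma'|e^{-mh}$ restricts on $B$ to a positive continuous function $\phi$ on a Zariski open subset of $\operatorname{Jac}C$. By (6),
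$$\phi(w+\tau v)=e^{-m\operatorname{Re}(u_0(0)\tau)}\phi(w),\qquad \tau\in\mathbb C.$$
By (7) we can choose $\tau$ so that the factor is $2$. The sets $\{2^k\le\phi<2^{k+1}\}$, $k\in\mathbb Z$, then have equal Haar measure and partition a compact torus up to a null set. This is impossible.

So every nonzero symmetric rational first integral has order $0$ along $B$. In particular, $\sigma|_B$ defines a rational function $\chi$ on $\operatorname{Jac}C$ with $v\chi=0$. The first integral $\sigma-\chi\circ\mathfrak a$ vanishes on $B$, so it is zero. This proves (5).

### Step 5. The function $\chi$ is constant

Each polar component of $\chi$ is the image of a polar component of $\sigma$. The latter is not vertical, because vertical divisors map onto $\operatorname{Jac}C$. Apart from the two exceptions in Step 2, it is therefore an antidiagonal. The image of an antidiagonal is a theta divisor $\Theta$, and no nonzero translation preserves $\Theta$.

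*Suppose $c\ne0$.* The polar set of $\chi$ is invariant under the flow of $v\ne0$, so it is empty. In the exception $n=2$, $\pi=K_1$, the Jacobian is one-dimensional and $v\chi=0$ already shows that $\chi$ is constant.

*Suppose $c=0$.* We have $y_1=0$ at both points $\xi_1=c_\pm$. By (4) and (A1),
$$\sigma(c_+,\xi_2,\dots,\xi_n)=\sigma(c_-,\xi_2,\dots,\xi_n).\tag{8}$$
So $\chi$ is invariant under translation by $[c_+-c_-]\neq0$. Again its polar set is empty.

*The exception $n=3$, $R=\kappa(z-c)^2$.* Fix $\kappa\ne0$. Then $C$ and $\mathfrak a$ do not depend on $c$, and the polar components of $\chi$ belong to a finite list independent of $c$. For all but finitely many $c$, the coefficients in (4) have no pole along $\lambda_1=c$, so (8) holds.

A nonempty divisor cannot be invariant under $[c_+-c_-]$ for infinitely many $c$. Otherwise its stabilizer would contain the curve $\{[\xi-\iota\xi]\}$, which generates the Jacobian. So $\chi$ is constant for all but finitely many real $c$.

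This proves the claim and Proposition 4. ∎

## 4. The equation $XG=h$

Let $\Sigma\subset E_{\mathbb C}$ be an algebraic hypersurface containing $\{Q=0\}$, and put $N=E_{\mathbb C}\setminus\Sigma$. The group $\pi_1(N)$ is generated by meridians. In this section $G$ and $h$ are polynomial in the momenta.

**Lemma 5.**

*(a) Suppose the coefficients of $h$ are holomorphic on the universal cover of $N$. Then any smooth solution of $XG=h$ over a small real ball in $N$ extends holomorphically to that cover.*

*(b) If $h\in\mathcal P$ and the extension is single-valued on $N$, then $G\in\mathcal P$.*

*Proof.* (a) We interpolate along geodesics, as in [KM]. We may assume $G$ is homogeneous. Take a small complex ball $\mathbb B$ in which any two points $x',x$ are joined by a short geodesic $\gamma_{x',x}:[0,1]\to T^*N$, depending holomorphically on $(x',x)$. Suppose $G$ is known over a small real or complex ball $\mathbb B'\subset\mathbb B$. After shrinking $\mathbb B'$, we have for $x',x\in\mathbb B'$
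$$G(\gamma_{x',x}(1))=G(\gamma_{x',x}(0))+\int_0^1h(\gamma_{x',x}(t))\,dt.$$
For fixed $x'$ the right side is holomorphic in $x\in\mathbb B$.

Fix $x^0\in\mathbb B$. The covectors $\gamma_{x',x^0}(1)$, $x'\in\mathbb B'$, are Zariski dense in the fibre. So finitely many $x'$ give a linear system for the coefficients of $G$ that is invertible at $x^0$. Hence $G$ extends meromorphically to $\mathbb B$, and holomorphically at the arbitrary point $x^0$. Repeat along any path.

(b) In each flow box, $G$ is single-valued and $\partial_tG$ has a pole of finite order at $t=0$. So $G$ is meromorphic there. By interpolation in the fibre, so are its coefficients. These are therefore meromorphic on the projective quadric outside codimension two, and hence rational. ∎

**Lemma 6.** *Every polynomial integral of the geodesic flow over a small ball in $E$ is a polynomial in $K$.*

*Proof.* Extend the integral $G$ by Lemma 5, with $\Sigma=\{Q=0\}$. The set $\{Q\,x_0\cdots x_n\ne0\}$ is a covering of the complement of the hyperplanes $U(0)=0$ and $U(a_i)=0$ in the space $\mathbb C^n$ of monic polynomials $U$. These hyperplanes are in general position. For $n\ge2$ the complement of such an arrangement has abelian fundamental group (Zariski; see [Ha]).

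Hence $\pi_1(N)$ is abelian, and it is generated by one meridian of $\{Q=0\}$. The flow box shows that the square of this meridian fixes $G$. So $G$ has at most two branches.

Form the elementary symmetric functions of these branches and of their images under sign changes. By Lemma 5 they are even first integrals in $\mathcal P$ without ordinary poles. The argument of Step 3 shows that they are constant on generic levels. So locally $G=\psi(K)$.

Expand $G$ as in (4) at two nearby points with disjoint sets of elliptic coordinates $\lambda_j$, $\lambda_j'$. Both expansions equal $\psi(R)$. Products of distinct square roots among $\sqrt{R(\lambda_j)}$, $\sqrt{R(\lambda'_j)}$ are linearly independent over $\mathbb C(K)$. Hence $G_I=0$ for $I\neq\emptyset$, and $G_\emptyset$ does not depend on the point. ∎

From now on assume condition (1) of Theorem 1. Shrink $\Omega$ to a ball, and let $\Sigma$ be the union of $\{Q=0\}$ and the poles of $V$. By Lemma 6, the leading homogeneous part of any polynomial integral of $H$ lies in $\mathbb C[K]$. The next lemma is a form of Ziglin's lemma [Z].

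**Lemma 7.** *There are polynomial integrals $F_1,\dots,F_n$ of $H$ whose leading parts $\Phi_1(K),\dots,\Phi_n(K)$ are algebraically independent.*

*Proof.* Monomials in the given integrals show that the dimension of the space of integrals of degree $\le d$ grows at least like $d^n$. The same holds for the algebra $\mathcal A\subset\mathbb C[K]$ spanned by the leading parts.

Let $\mathcal A$ have transcendence degree $m$. Choose an $m$-dimensional affine subspace of $\mathbb C^n$ on which a transcendence basis remains independent. Every nonzero element of $\mathcal A$ divides a nonzero polynomial in that basis, so restriction to the subspace is injective on $\mathcal A$. The growth is therefore $O(d^m)$, and $m=n$. ∎

By time reversal we may take each $F_k$ even in the momenta. Write $F_k=\sum_lF_k^{(l)}$, where $F_k^{(0)}=\Phi_k$ and the degree drops by two at each step. Then $XF_k^{(l+1)}=\{V,F_k^{(l)}\}$. By Lemma 5, all $F_k^{(l)}$ extend to the universal cover of $N$. Moreover,
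$$F_k^\varepsilon=\sum_l\varepsilon^lF_k^{(l)}\quad\text{is an integral of}\quad T+\varepsilon V.\tag{9}$$

Put $\Phi=(\Phi_1,\dots,\Phi_n)$ and $\Delta=\det(\partial\Phi_k/\partial K_i)$, a nonzero homogeneous polynomial. We have $XF_k^{(1)}=2\sum_i(\partial\Phi_k/\partial K_i)\,Y_iV$. Cramer's rule gives functions $G_i$, polynomial in the momenta, with
$$XG_i=\Delta(K)\,Y_iV.\tag{10}$$

**Lemma 8.** *Each $G_i$ lies in $\mathcal P$ and has poles only over $\Sigma$.*

*Proof.* By Lemma 6, continuation along a loop $\gamma$ adds to $G_i$ a polynomial $\Psi_{i,\gamma}(K)$, which is additive in $\gamma$. By Lemma 5(b), it suffices to show that $\Psi_{i,\gamma}=0$ when $\gamma$ is the circle in a flow box at a component of $\Sigma$.

Solve $XS=V$ in the punctured box. Continuation along $\gamma$ adds to $S$ a first integral $\varrho$, the integral of $V$ with respect to geodesic time around $\gamma$. The function $G_i-\Delta Y_iS$ is a first integral, so it is single-valued. Therefore $\Psi_{i,\gamma}=\Delta Y_i\varrho$.

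Fix a generic level. On it, $u(z):=Y(z)\varrho$ is a polynomial with constant coefficients. Its degree is at most $n-2$, since $X\varrho=0$. By (3) and Lagrange interpolation,
$$d\varrho=\sum_j\lambda_ju(\lambda_j)\,\frac{d\lambda_j}{y_j}.$$
This is a holomorphic form on $\operatorname{Sym}^nC$.

On the divisor $t=0$ the function $\varrho$ is algebraic, since it is a residue computed from finitely many derivatives of algebraic functions. Pass to a smooth projective model of that divisor on which $\varrho$ and the map to $\operatorname{Sym}^nC$ are defined. There $\varrho$ is a rational function with holomorphic differential, so it is constant. Hence $\varrho$ is constant on the level, and $\Psi_{i,\gamma}=0$. ∎

## 5. Reflection at the poles of $V$

We now use the full integrals (9). In both applications below there are local coordinates $(s,\rho,w)$, $s\ne0$, on the space of triples (position, momentum, $\varepsilon$). The position depends only on $(s,w)$, and $s=0$ lies over a component of $\Sigma$. After a change of time, the flow of $T+\varepsilon V$ satisfies
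$$s'=\rho\,a(s,w),\qquad w'=b(s,\rho,w),\qquad \rho^2=1-\varepsilon s^{-d}v(s,w),\tag{11}$$
where $d\ge1$. The functions $a$ and $v$ are holomorphic and nonzero near $(0,w_0)$, and $b$ is holomorphic near $\{0\}\times[-1,1]\times\{w_0\}$.

**Reflected trajectories.** Replace $s$ by $\tau=sv^{-1/d}$, so that $\varepsilon=\tau^d(1-\rho^2)$. Conservation of $\varepsilon$ gives $d\cdot(1-\rho^2)\tau'=2\tau\rho\rho'$. So the holomorphic function $\tau'$ vanishes on $\rho=0$, and $\tau'=\rho\,\tilde a$ with $\tilde a$ holomorphic. At $\tau=0$ we have $\tilde a=av^{-1/d}\ne0$. It follows that $\rho'\ne0$ for small $\tau\neq0$ and $-1<\rho<1$.

Fix a small $\tau_0>0$ and take $\varepsilon=\eta^d$ with $0<\eta\ll\tau_0$. Follow a complex trajectory along which $\rho$ is real and increasing. Then $\tau$ decreases from $\tau_0$ to $\eta$ and returns to $\tau_0$. On the two legs,
$$\frac{dw}{d\tau}=\frac{b}{\rho\,\tilde a},\qquad \rho=\mp\sqrt{1-(\eta/\tau)^d}.\tag{12}$$

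We have $\int_\eta^{\tau_0}d\tau/|\rho|\le2\tau_0$. So for small $\tau_0$ the trajectory exists and stays in the chart. Also $|\rho|^{-1}\mathbf 1_{[\eta,\tau_0]}\to1$ in $L^1[0,\tau_0]$ as $\eta\to0$.

Choose the initial value of $w$ on the solution with $\rho\equiv-1$ and $w(0)=w_0$. By Gronwall's inequality, the two legs converge uniformly to the solutions with $\rho\equiv\mp1$ and $w(0)=w_0$. These limits are geodesics.

The positions are parametrized by a simply connected set, with $0<\tau\le\tau_0$ and $w$ in a ball. So we can use fixed branches of the $F_k^{(l)}$. Both endpoints stay in a compact set lying over $N$. By (9),
$$\Phi(K_{\rm out})-\Phi(K_{\rm in})=O(\varepsilon).\tag{13}$$

**Lemma 9.** *If $n=2$, every ordinary polar curve of $V$ is isotropic.*

*Proof.* Let $D$ be a non-isotropic ordinary polar curve. In holomorphic Fermi coordinates $(s,\theta)$ at a generic point of $D$, the energy is
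$$h=\tfrac12\big(p_s^2+g(s,\theta)p_\theta^2\big)+\varepsilon s^{-d}v_0(s,\theta),\qquad v_0\neq0.$$
The equations have the form (11), with $w=(\theta,p_\theta,h)$, $a=\sqrt{2h-gp_\theta^2}$, $p_s=\rho a$ and $v=2v_0/a^2$. Letting $\varepsilon\to0$ in (13) gives
$$\Phi(K(x,p^*))=\Phi(K(x,p)),\qquad x\in D,$$
where $p^*$ is the reflection of $p$ in $D$.

Locally write $K(x,p^*)=\psi_x(K(x,p))$, with $\psi_x$ algebraic. Since $\Phi$ is generically finite, $\psi_x$ does not depend on $x\in D$. Use the orthonormal components $p_1,p_2$ in elliptic coordinates, so that $p_j^2=R(\lambda_j)/\Pi_j$. The reflection is
$$p^*=(\kappa p_1+\kappa'p_2,\ \kappa'p_1-\kappa p_2),\qquad \kappa^2+\kappa'^2=1.$$

If $\kappa\kappa'\ne0$, then $\psi_x$ branches along $R(\lambda_1)R(\lambda_2)=0$. Both $\lambda_j$ would be constant on $D$, which is impossible.

If $\kappa'\equiv0$, then $D$ is a coordinate line, so it is special.

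If $\kappa\equiv0$, the fixed set of $\psi_x$ is $R(\lambda_1)+R(\lambda_2)=0$. Hence $\lambda_1+\lambda_2=c$ is constant on $D$. The tangent to $D$ satisfies $g_1\,d\lambda_1^2=g_2\,d\lambda_2^2$. This gives the identity
$$\frac{z}{P(z)}=-\frac{c-z}{P(c-z)}.$$
As $z\to\infty$ the two sides behave like $z^{-2}$ and $-z^{-2}$, a contradiction. ∎

**Lemma 10.** *There is $f_0\in\mathbb C[z^{-1}]$ such that $V-V_{f_0}$ has at most a simple pole along $\{Q=0\}$.*

*Proof.* Near a generic point of $\lambda_1=0$, write
$$V=\frac{\varphi}{\Pi_1},\qquad \varphi=\sum_{l\le k}\varphi_l(\lambda_2,\dots,\lambda_n)\,\lambda_1^{-l},\qquad \varphi_k\neq0.$$
It suffices to show that $\varphi_l$ is constant for every $l\ge2$. We then take $f_0=\sum_{l\ge2}\varphi_lz^{-l}$ and use the irreducibility of $\{Q=0\}$.

Suppose that the largest $m$ with $\varphi_m$ nonconstant satisfies $m\ge2$. Put
$$\tilde R(z)=R(z)+2\varepsilon V\frac{U(z)}{z-\lambda_1}.$$
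Then $\tilde R(\lambda_1)=R(\lambda_1)+2\varepsilon\varphi$, and $\tilde R(\lambda_j)=R(\lambda_j)$ for $j\ge2$. Along the flow of $T+\varepsilon V$ we have $\dot R(z)=-2\varepsilon Y(z)V$. By (3),
$$\frac{d\tilde R(z)}{dt}=\frac{2\varepsilon}{\Pi_1}\sum_{j\ge2}\frac{(\lambda_1-\lambda_j)\,U(z)}{(z-\lambda_1)(z-\lambda_j)}\,\dot\lambda_j\,\frac{\partial\varphi}{\partial\lambda_j}.\tag{14}$$

Put $\lambda_1=s^2$ and $w=(\lambda_2,\dots,\lambda_n,\tilde R)$. The right side of (14) is $\varepsilon s^{-2m}c(s,w)$ with $c$ holomorphic. The polynomials $U(z)/((z-\lambda_1)(z-\lambda_j))$, $j\ge2$, are linearly independent. Hence $c(0,w_0)\ne0$ for generic $w_0$. We also require $\Delta(R_0)\neq0$, where $R_0$ is the $\tilde R$-component of $w_0$.

Define $\rho$ by $y_1=2\rho s\sqrt{-P(\lambda_1)\tilde R(\lambda_1)}$, and let the prime denote $s^2\,d/dt$. The equations take the form (11), with
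$$d=2k,\qquad a=\frac{\sqrt{-P(\lambda_1)\tilde R(\lambda_1)}}{\Pi_1},\qquad v=\frac{2s^{2k}\varphi}{\tilde R(\lambda_1)}.$$
Indeed, $\tilde R'=\varepsilon s^{2-2m}c=(1-\rho^2)s^{2k-2m+2}c/v$ is holomorphic, and so are the $\lambda_j'$.

Along a reflected trajectory, (12) gives $d\tilde R/d\tau=\varepsilon\tau^{2-2m}\tilde c/\rho$. Here $\tilde c$ is holomorphic, and its value $c_0$ at $\tau=0$, $w=w_0$ is nonzero and independent of $\rho$. The contributions of the two legs add, because $d\tau$ and $\rho$ change sign together. Substitute $\tau=\eta t$. Dominated convergence gives
$$\tilde R_{\rm out}-\tilde R_{\rm in}=\varepsilon\,\eta^{3-2m}\left(2c_0\int_1^\infty\frac{t^{2-2m}\,dt}{\sqrt{1-t^{-2k}}}+o(1)\right).$$
The integral is finite and positive. Since $m\ge2$, this difference is not $O(\varepsilon)$.

On the other hand, at the endpoints $\tilde R=R+O(\varepsilon)$, and both values of $R$ tend to $R_0$. The map $\Phi$ is locally biholomorphic at $R_0$. So (13) gives $\tilde R_{\rm out}-\tilde R_{\rm in}=O(\varepsilon)$, a contradiction. ∎

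## 6. Proofs of Theorem 1 and Corollary 2

For every $f$ we have $Y(z)V_f=XW_f(z)$, because $R+2W_f$ is conserved by $T+V_f$. The coefficients of $W_{f_0}$ have poles in $E_{\mathbb C}$ only on $Q=0$. So we may subtract $V_{f_0}$ from $V$, and the corresponding terms from the $G_i$, in the linear equation (10).

We now have (10), with $G_i\in\mathcal P$ holomorphic over $N$, and with $V$ having at most a simple pole on $Q=0$. The conclusion of Lemma 9 still holds.

Fix $b\ne0$ and put
$$G=\sum_ib^{n-i}G_i-\Delta\,\frac{U(b)}{b}\,V,\qquad \ell=Y(b)V-X\Big(\frac{U(b)}{b}V\Big).$$
Then $XG=\Delta\,\ell$.

**The function $G$ is admissible.** Condition (A2) follows from Lemma 9. To check (A1), work in a flow box at $\lambda_1=s^2=0$. Since $s^2V$ is holomorphic, the equation $XS=V$ has a holomorphic solution there. The first integral $\sum_ib^{n-i}G_i-\Delta Y(b)S$ is also holomorphic across $s=0$. So, up to a holomorphic function, $G$ equals
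$$\Delta\Big(Y(b)-\frac{U(b)}{b}X\Big)S=\Delta\sum_j\frac{U(b)}{b\,(b-\lambda_j)\,\Pi_j}\,\delta_jS.$$
This is holomorphic, because $\delta_1=(y_1/2s)\,\partial_s$ is.

The argument applies for generic $R$ and for every choice of the signs of the $y_j$. Hence each term $y_IG_I$ of (4) is holomorphic at $s=0$. The factor $y_I$ vanishes to order at most one in $s$, while $G_I$ is even in $s$. So $G_I$ has no pole. This proves (A1).

**Cancelling $\Delta$.** Apply Proposition 4 successively to the irreducible factors of $\Delta$. We obtain $\ell=XG'$ with $G'\in\mathcal P$. Since $\ell$ is linear in the momenta, we may replace $G'$ by its part of degree zero. Thus $Y(b)V$ is the $X$-derivative of a rational function on $E_{\mathbb C}$.

Using $n$ different values of $b$, we get rational functions $W_i$ on $E_{\mathbb C}$ with $Y_iV=XW_i$. We may take $W_1=V$. For $W(z)=\sum W_iz^{n-i}$, formula (3) gives
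$$\frac{\partial W(z)}{\partial\lambda_j}=\frac{U(z)}{z-\lambda_j}\,\frac{\partial V}{\partial\lambda_j}.$$

For generic $c$, this shows that $W(c)$ is constant on the irreducible hypersurface $\{U(c)=0\}$. Call the constant $f(c)$. The function $f$ is algebraic and single-valued, hence rational. We have $W(\lambda_j)=f(\lambda_j)$, so $W=W_f$ and $V=V_f$.

Finally, add $f_0$ back and average with the complex conjugate to make $f$ real. Theorem 1 is proved. ∎

*Proof of Corollary 2.* The Rosochatius terms have the form $V_f$. So integrability is equivalent to the polynomial part being some $V_f$. If $f$ has a finite pole $c$, then $V_f$ has a pole along $U(c)=0$. Hence $f$ is a polynomial.

The functions $V_{z^k}$ are the coefficients of the expansion of $1/U(z)$ at infinity. They span the same space as the coefficients of $1/\Gamma=P/(zU)$, namely the span of $1,V^{(1)},V^{(2)},\dots$ ∎

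## 7. Proof of Theorem 3

Use polar coordinates, with radius $\rho_s$, in each eigenspace of $A$ of dimension $k_s\ge2$. If $k_s=1$, let $\rho_s$ be the Cartesian coordinate itself. The $\rho_s$ lie on the ellipsoid $E^r=\{\sum\rho_s^2/\alpha_s=1\}$, which has distinct semi-axes. We have
$$H=T_{E^r}+V+\sum_s\frac{m_s^2}{2\rho_s^2},\tag{15}$$
where $m_s$ is the norm of the covector on the sphere $S^{k_s-1}$, and $m_s=0$ if $k_s=1$. The $s$-th term of the last sum is $V_{f_s}$, where $f_s$ is a constant multiple of $m_s^2/(\alpha_s-z)$.

**Necessity.** Let $\mathcal I$ be the space of real polynomial integrals of degree $\le d$. Choose $d$ so that $\mathcal I$ contains the complete family and the components of the momentum map $J$ of $\mathcal G$. The space $\mathcal I$ is a $\mathcal G$-module. It is finite-dimensional, because leading parts of integrals are Killing tensors, and Killing tensors of bounded degree on a connected manifold form a finite-dimensional space (see [KM]).

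Let $\Psi:T^*\Omega\to\mathcal I^*$ be the evaluation map. It is equivariant, and $\ker d\Psi$ is isotropic on a nonempty open set. Let $\chi$ be a finite set of invariant polynomials on $\mathcal I^*$ that separate the orbits of the compact group $\mathcal G$.

Fix the angular positions and angular momenta, so that the resulting slice $\mathcal S$ meets that open set. The slice is the cotangent bundle of an open subset of $E^r$, and $J$ is constant on it. The components of $\chi\circ\Psi$ are invariant. So they restrict on $\mathcal S$ to polynomial integrals of (15), with the $m_s$ fixed.

Work in that open set, near a point where $\chi\circ\Psi|_{\mathcal S}$ has locally constant rank. Each fibre is mapped by $\Psi$ into one orbit. So for vectors $w,w'$ tangent to the fibre, there are vectors $\xi,\xi'$ tangent to the $\mathcal G$-orbit with $w-\xi,\ w'-\xi'\in\ker d\Psi$.

The differential $dJ$ annihilates $w$ and $w'$, and hence also $\xi$ and $\xi'$. Since $\ker dJ$ is symplectically orthogonal to the orbit,
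$$\omega(w,w')=\omega(w-\xi,\,w'-\xi')=0.$$
Thus the fibres are isotropic in $\mathcal S$, and $\chi\circ\Psi|_{\mathcal S}$ has rank at least $r$.

Theorem 1 on $E^r$ now shows that $V+\sum_s V_{f_s}$ has the form $V_g$ with $g$ rational. So $V=V_f$ on $E^r$ with $f=g-\sum f_s$. By invariance, $V=V_f$ on $E$.

**Sufficiency.** Let $V=V_f$, put $g=f+\sum f_s$, and let $R$ be the polynomial defined by (2) on $E^r$. The coefficients of $R+2W_g$ are $r$ commuting invariant integrals. They are linear in the $m_s^2$, hence quadratic in the momenta.

In each eigenspace add the $k_s-1$ standard commuting integrals $\sum_{i<j\le l}(x_i\dot x_j-x_j\dot x_i)^2$, $l=2,\dots,k_s$, with indices running within that eigenspace. This gives $r+\sum(k_s-1)=n$ independent commuting integrals.

**The Lax pair.** On $E^r$ we have
$$\Gamma\,q(\dot x,\dot x)-q(x,\dot x)^2=\frac{zR(z)}{P(z)}.$$
Indeed, the left side has simple poles and vanishes at $0$ and $\infty$. At $z=\lambda_j$ it equals $-y_j^2/(4P(\lambda_j)^2)$, which agrees with the right side by (2).

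On $E$, the angular velocities add $\sum_s m_s^2/(\rho_s^2(z-\alpha_s))=\sum_s2(W_{f_s}-f_s)/U$ to $q(\dot x,\dot x)$. Hence
$$\det L=\frac{z\,(R+2W_g-2g)}{P},$$
which is conserved.

The equation of motion is $\ddot x=-\langle A^{-1}\dot x,\dot x\rangle Q^{-1}A^{-1}x-\nabla V$, and $q(x,A^{-1}x)=\Gamma/z$. These give
$$\dot L_{21}=-2L_{11},\qquad \dot L_{11}=L_{12}-\beta L_{21}.$$
Conservation of $\det L$ then gives $\dot L_{12}=2\beta L_{11}$. These three equations are $\dot L=[L,M]$. ∎
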